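# A Short Proof of the Optimal Artificial-Noise-Aided Transmission Design in Slow Fading Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Zhou and McKay found the wiretap code rates and the power allocation that are optimal for artificial-noise-aided beamforming under a secrecy outage constraint. They treated non-adaptive and adaptive encoders by two separate optimizations. We derive both designs from one application of the Cauchy–Schwarz inequality, which determines the smallest signal-to-noise ratio (SNR) that supports a given message rate. The non-adaptive design is a restatement of this result, and the adaptive design follows by solving two linear equations. No differentiation, concavity check or selection of roots is needed. We then obtain the high SNR throughput of both schemes by short arguments with controlled remainders.

## I. Introduction

A transmitter with several antennas can protect a message by beaming it to the intended receiver and filling the remaining directions with noise. In slow fading, it must decide how much power to spend on this noise and how much redundancy to put into the wiretap code. The optimal choices are known in closed form [1]. This paper gives a simpler proof of that solution.

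### A. Background and Previous Work

Wiretap coding is due to Wyner [2], and artificial-noise-aided beamforming to Goel and Negi [3]. Zhou *et al.* [4] formulated secrecy outage separately from decoding failure and combined it with on-off transmission. In that framework, Zhang, Zhou and McKay minimized the outage probability under a delay constraint [5], and then solved the two design problems considered here [1, Propositions 1 and 2]. Later papers treat limited feedback [6], imperfect channel knowledge with randomly located eavesdroppers [7], finite blocklength [8], and outage minimization against an unknown eavesdropper [9].

The simplest earlier proof that we know is the one in [1]. It has two independent parts:

- For the non-adaptive encoder, a convex function of the power allocation ratio is minimized by differentiation.
- For the adaptive encoder, the range of ratios giving a positive rate is found first. The non-concave rate is replaced by an equivalent objective, whose concavity must be checked. This objective is differentiated, one root of the resulting quadratic is selected and checked to lie in the range, and the root is substituted back into the rate.

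The high SNR analysis in [1] then uses truncated series, the Lambert W function, and Meijer G and hypergeometric functions.

### B. Our Approach and Contributions

Both problems concern the same set of feasible pairs (SNR, message rate). The first fixes the rate and minimizes the SNR, while the second fixes the SNR and maximizes the rate. Lemma 1 describes this set by one inequality.

- Propositions 1 and 2 are the two design results of [1], in full. Appendices A–C contain their entire proof, which also shows that the optimal designs are unique.
- Corollaries 1 and 2 give the high SNR throughputs. They also prove the uniqueness of the best fixed rate, which [1] states with the verification left to the reader. The main proof does not depend on them.

The function minimized in Appendix A already occurs in [1, App. A], and the upper bound in (8) occurs in [1, App. C]. The Cauchy–Schwarz step and the identity of Brahmagupta used in Appendix C are classical. Our contribution is to use them to remove the second optimization altogether and to make the first one algebraic. No result of [1] is assumed.

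## II. System Model and Performance Metric

We use the model of [1]. Alice has $N\ge2$ antennas and total power $P$. Bob and Eve have one antenna each, with independent channels $\mathbf h\sim\mathcal{CN}(\mathbf 0,\mathbf I_N)$ and $\mathbf g\sim\mathcal{CN}(\mathbf 0,\sigma_g^2\mathbf I_N)$. Alice knows $\mathbf h$ but not $\mathbf g$. Bob's noise has unit variance, and Eve is noiseless.

### A. Beamforming with Artificial Noise

Alice chooses a unitary matrix $\mathbf W$ with first column $\mathbf h^*/\|\mathbf h\|$. She sends the information signal along this column with power $P\Phi$, where $0\le\Phi\le1$. Along each other column she sends independent Gaussian noise of power $P(1-\Phi)/(N-1)$. The capacities to Bob and Eve are

$$
C_b=\log_2\left(1+P\Phi\|\mathbf h\|^2\right),\qquad C_e=\log_2\left(1+\frac{\Phi}{1-\Phi}Z\right).
$$

Here $Z=(N-1)|g_1|^2/\sum_{j=2}^N|g_j|^2$, and $g_1,\dots,g_N$ are the entries of $\mathbf g^T\mathbf W/\sigma_g$. Given $\mathbf h$, the $|g_j|^2$ are independent exponential variables of mean one. Conditioning on $g_2,\dots,g_N$ gives, for $z\ge0$,

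$$
\Pr(Z>z)=\prod_{j=2}^N\mathbb E\left[e^{-z|g_j|^2/(N-1)}\right]=\left(1+\frac{z}{N-1}\right)^{1-N}. \tag{1}
$$

This is a special case of the distribution found in [10].

### B. On-Off Transmission and Throughput

A *design* is a triple $(R_b,R_s,\Phi)$, where $R_b$ is the codeword rate and $R_s$ is the message rate, with $0<R_s\le R_b$. Alice transmits when $\|\mathbf h\|^2$ exceeds a threshold $\mu$. Since $\|\mathbf h\|^2\sim\mathrm{Gamma}(N,1)$, this happens with probability

$$
p_{\rm tx}=\tilde\Gamma(N,\mu):=e^{-\mu}\sum_{j=0}^{N-1}\frac{\mu^j}{j!},
$$

which strictly decreases in $\mu$. The throughput $\eta$ is the mean message rate, counted as zero when Alice is silent.

### C. Secrecy Constraint and Admissible Designs

The secrecy outage probability is $p_{\rm so}=\Pr(C_e>R_b-R_s)$. Fix $\epsilon\in(0,1]$. We call a design *admissible at SNR $\tau$* if

$$
p_{\rm so}\le\epsilon\qquad\text{and}\qquad R_b\le\log_2(1+\tau\Phi). \tag{2}
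$$

The probability in (1) strictly decreases in $z$, and it equals $\epsilon$ at

$$
\lambda:=(N-1)\left(\epsilon^{\frac1{1-N}}-1\right). \tag{3}
$$

Throughout the paper, we associate with a message rate $R_s$ the two numbers

$$
k:=2^{R_s/2},\qquad a:=\sqrt{k^2-1}.
$$

The following lemma is proved in Appendix A.

**Lemma 1.** *A design with message rate $R_s>0$ that is admissible at SNR $\tau$ exists if and only if*

$$
\sqrt\tau\ \ge\ a+\sqrt\lambda\,k. \tag{4}
$$

*When equality holds, there is exactly one such design. It has $p_{\rm so}=\epsilon$ and*

$$
\Phi=a/\sqrt\tau,\qquad R_b=\log_2(1+\tau\Phi). \tag{5}
$$

## III. Transmission Design with a Non-Adaptive Encoder

In the non-adaptive encoding (NAE) scheme, one design serves all channels with $\|\mathbf h\|^2>\mu$. It must therefore be admissible at $\tau=P\mu$.

### A. Delay Minimization

For a prescribed $R_s$, the delay is minimized by maximizing $p_{\rm tx}$ over $\mu$, $R_b$ and $\Phi$, subject to (2). The solution is proved in Appendix B.

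**Proposition 1** ([1, Proposition 1]). *For every $R_s>0$, the largest transmit probability is*

$$
p_{\rm tx}^{\max}(R_s)=\tilde\Gamma\left(N,\frac1P\left(\sqrt{2^{R_s}\lambda}+\sqrt{2^{R_s}-1}\right)^2\right).
$$

*It is attained only by*

$$
\Phi^*=\frac{\sqrt{2^{R_s}-1}}{\sqrt{2^{R_s}\lambda}+\sqrt{2^{R_s}-1}}, \tag{6}
$$

$$
R_b^*=R_s+\log_2\left(1+\sqrt{(1-2^{-R_s})\lambda}\right),\qquad \mu^*=\frac{2^{R_b^*}-1}{P\Phi^*}. \tag{7}
$$

Two further facts from [1] and [5] can be read off directly.

- We have $\lambda=\int_0^{\ln(1/\epsilon)}e^{t/(N-1)}\,dt$. So for $\epsilon<1$, $\lambda$ decreases with $N$ to $\ln(1/\epsilon)$, and $\Phi^*$ increases with $N$.
- Solving (4) for $\lambda$ answers the reverse question of [5]. If $P\mu>a^2$, the least outage probability at threshold $\mu$ is (1) evaluated at $z=(\sqrt{P\mu}-a)^2/k^2$.

### B. Throughput Optimization and Analysis

The best NAE throughput is $\eta^*_{\rm NAE}=\max_{R_s>0}R_s\,p_{\rm tx}^{\max}(R_s)$. Put $c:=(1+\sqrt\lambda)^2$. Since $a<k$, the SNR required by Lemma 1 satisfies

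$$
c\left(2^{R_s}-1\right)\ \le\ \left(a+\sqrt\lambda\,k\right)^2\ \le\ c\,2^{R_s}. \tag{8}
$$

The left side is $c$ times the SNR needed without secrecy. At high rates, therefore, secrecy multiplies the required power by $c$. Appendix D derives the consequences for the throughput.

**Corollary 1.** *The maximizing rate $R_s^*$ is unique. As $P\to\infty$ with $N$ and $\epsilon$ fixed,*

$$
R_s^*=\log_2\frac Pc-\frac1N\log_2\ln P+\frac1N\log_2\big((N-1)!\big)+o(1), \tag{9}
$$

$$
\eta^*_{\rm NAE}=R_s^*-\frac1{N\ln2}+o(1). \tag{10}
$$

*Moreover, $R_s^*=\big(W_0(e\,N!\,P^N/c^N)-1\big)/(N\ln2)+o(1)$, where $W_0$ is the principal Lambert function.*

- The Lambert expression is the rate approximation of [1], now shown to have vanishing error.
- In [1], the explicit terms of (9) are used to approximate the throughput. By (10), the error of that approximation tends to $1/(N\ln2)$. This concerns only the limit: convergence is very slow, and at practical powers the formula of [1] can be the more accurate one.

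## IV. Transmission Design with an Adaptive Encoder

In the adaptive encoding (AE) scheme, Alice chooses a design for each $\mathbf h$. As in [1], the secrecy constraint applies to every transmission, so the design must be admissible at $\tau=P\|\mathbf h\|^2$. Maximizing $R_s$ for each $\mathbf h$ then maximizes the throughput.

### A. Message Rate Maximization

The solution is proved in Appendix C.

**Proposition 2** ([1, Proposition 2]). *Let $\tau=P\|\mathbf h\|^2$. A positive message rate is possible if and only if $\tau>\lambda$, so the optimal threshold is $\mu^*=\lambda/P$. For $\tau>\lambda$, the largest message rate is*

$$
R_s^{\max}(\mathbf h)=2\log_2\frac{\sqrt{\lambda\tau}-\sqrt{\tau-\lambda+1}}{\lambda-1}. \tag{11}
$$

*It is attained only by*

$$
\Phi^*(\mathbf h)=\frac{\sqrt{\lambda\left(1+\frac{1-\lambda}{\tau}\right)}-1}{\lambda-1},\qquad R_b^*(\mathbf h)=\log_2\big(1+\tau\Phi^*(\mathbf h)\big), \tag{12}
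$$

*and this design has $p_{\rm so}=\epsilon$. At $\lambda=1$, the two quotients are replaced by their limits, $(\tau+1)/(2\sqrt\tau)$ and $(\tau-1)/(2\tau)$.*

- The optimal adaptive design is the non-adaptive design (6), (7) evaluated at the rate $R_s^{\max}(\mathbf h)$, because both are the equality case of Lemma 1.
- In both schemes the optimal rate tends to infinity with $P$. Hence (6) and (7) give the common limits $\Phi^*\to1/(1+\sqrt\lambda)$ and $R_b^*-R_s\to\log_2(1+\sqrt\lambda)$ observed in [1].

### B. Throughput Performance Analysis

Set $R_s^{\max}(\mathbf h)=0$ when $\tau\le\lambda$, so that $\eta^*_{\rm AE}=\mathbb E[R_s^{\max}(\mathbf h)]$. Let $\psi$ denote the digamma function. Appendix E proves the following bound.

**Corollary 2.** *For every $P>0$,*

$$
0\ \le\ \eta^*_{\rm AE}-\left(\log_2\frac Pc+\frac{\psi(N)}{\ln2}\right)\ \le\ \frac{c}{(N-1)P\ln2}. \tag{13}
$$

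The expression in parentheses is the high SNR approximation of [1]. It is thus a lower bound at every power, with error $O(1/P)$.

### C. Throughput Gain of AE over NAE

By (9), (10) and (13), secrecy costs both schemes the same $\log_2c=2\log_2(1+\sqrt\lambda)$ bits per channel use as $P\to\infty$. Subtraction gives

$$
\eta^*_{\rm AE}-\eta^*_{\rm NAE}=\frac1N\log_2\ln P+\frac{\psi(N)+1/N}{\ln2}-\frac1N\log_2\big((N-1)!\big)+o(1).
$$

Up to the remainder, this gain does not depend on $\epsilon$. It is the expression of [1] together with the constant from (10).

## V. Conclusion

A message rate $R_s>0$ can be sent reliably under the secrecy outage constraint exactly when $\sqrt\tau\ge\sqrt{2^{R_s}-1}+\sqrt{\lambda2^{R_s}}$. The optimal non-adaptive and adaptive designs are the equality case of this inequality, solved for the SNR and for the rate respectively. The same inequality explains why the two schemes pay the same price for secrecy at high SNR.

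## Appendix

### A. Proof of Lemma 1

If $\epsilon=1$, then $\lambda=0$ and the secrecy constraint is void. What remains is $k^2\le2^{R_b}\le1+\tau\Phi$ with $\Phi\le1$. This is solvable exactly when $\tau\ge a^2$, and equality forces $\Phi=1$ and $R_b=R_s$, as claimed.

Now let $\epsilon<1$. An admissible design has $0<\Phi<1$, since $\Phi=0$ forces $R_s=0$ and $\Phi=1$ gives $p_{\rm so}=1$. By (1) and (3), the two constraints (2) read

$$
k^2\left(1+\frac{\lambda\Phi}{1-\Phi}\right)\ \le\ 2^{R_b}\ \le\ 1+\tau\Phi. \tag{14}
$$

The left inequality implies $R_s\le R_b$, and it is tight exactly when $p_{\rm so}=\epsilon$.

A suitable $R_b$ exists if and only if the left end of (14) is at most the right end. After subtracting $1$ and dividing by $\Phi$, this condition becomes the first inequality in

$$
\tau\ \ge\ \frac{a^2}{\Phi}+\frac{\lambda k^2}{1-\Phi}\ \ge\ \left(a+\sqrt\lambda\,k\right)^2. \tag{15}
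$$

The second inequality is Cauchy–Schwarz against the unit vector $(\sqrt\Phi,\sqrt{1-\Phi})$. It is an equality exactly for $\Phi=a/(a+\sqrt\lambda\,k)$. So (4) is necessary, and this choice of $\Phi$ shows that it is sufficient.

If (4) is an equality, both steps of (15) must be equalities. Then $\Phi=a/\sqrt\tau$, and the two ends of (14) coincide. This gives (5) and $p_{\rm so}=\epsilon$. ∎

### B. Proof of Proposition 1

Maximizing $p_{\rm tx}$ means minimizing $\tau=P\mu$. By Lemma 1, the minimum is $\tau=(a+\sqrt\lambda\,k)^2$, which gives $p_{\rm tx}^{\max}$. The unique design (5) has the ratio (6), and it satisfies

$$
2^{R_b^*}=1+P\mu^*\Phi^*=1+a\left(a+\sqrt\lambda\,k\right)=k^2\left(1+\sqrt\lambda\,a/k\right).
$$

Since $a/k=\sqrt{1-2^{-R_s}}$, this is (7). ∎

### C. Proof of Proposition 2

As $R_s$ runs from $0$ to $\infty$, the right side of (4) increases strictly and continuously from $\sqrt\lambda$ to $\infty$. So a positive rate is possible exactly when $\tau>\lambda$, and the largest rate gives equality in (4). Because $k^2-a^2=1$,

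$$
\left(k+\sqrt\lambda\,a\right)^2-\left(a+\sqrt\lambda\,k\right)^2=1-\lambda .
$$

At the largest rate, the positive numbers $a$ and $k$ therefore satisfy the linear system

$$
a+\sqrt\lambda\,k=\sqrt\tau,\qquad \sqrt\lambda\,a+k=\sqrt{\tau-\lambda+1}.
$$

For $\lambda\ne1$, its solution is

$$
k=\frac{\sqrt{\lambda\tau}-\sqrt{\tau-\lambda+1}}{\lambda-1},\qquad a=\frac{\sqrt{\lambda(\tau-\lambda+1)}-\sqrt\tau}{\lambda-1}.
$$

For $\lambda=1$, we have $k+a=\sqrt\tau$ and hence $k-a=1/\sqrt\tau$. Now $R_s=2\log_2k$ gives (11), and (5) gives (12), including the values stated for $\lambda=1$. Uniqueness and $p_{\rm so}=\epsilon$ are part of Lemma 1. ∎

### D. Proof of Corollary 1

We use the standard increasing-hazard-rate argument. Put $r=R_s\ln2$ and regard $\mu=(a+\sqrt\lambda\,k)^2/P$ as a function of $r$. The throughput in nats is $r\,\tilde\Gamma(N,\mu)$. Its derivative in $r$ has the sign of $1-G(r)$, where

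$$
G(r)=r\mu'H(\mu),\qquad H(\mu)=\frac{\mu^{N-1}/(N-1)!}{\sum_{j=0}^{N-1}\mu^j/j!}.
$$

From $k'=k/2$ and $a'=k^2/(2a)$ we get

$$
r\mu'=\frac1P\cdot\frac{rk}{a}\cdot\left(a+\sqrt\lambda\,k\right)\left(k+\sqrt\lambda\,a\right). \tag{16}
$$

The factor $rk/a=r/\sqrt{1-e^{-r}}$ increases strictly from $0$ to $\infty$, because its square is $r\big/\!\int_0^1e^{-rt}dt$. The other factors in (16) are positive and nondecreasing. So is $H$, since $1/H(\mu)$ is a polynomial in $1/\mu$ with positive coefficients. Thus $G$ increases strictly from $0$ to $\infty$, and the unique maximizer is the solution of $G(r)=1$.

Let $P\to\infty$. For each fixed $r$ we have $G(r)\to0$, since $H\le1$. The maximizer therefore tends to infinity, and from now on $r$ denotes this maximizer. Then $a/k\to1$, so $\mu'\sim\mu\sim ce^r/P$ by (16) and (8).

The equation $G(r)=1$ now gives $r\mu H(\mu)\to1$. As $\mu H(\mu)$ is positive and increasing, this forces $\mu\to0$, and hence

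$$
r\mu^N\to(N-1)!. \tag{17}
$$

Taking logarithms,

$$
N\big(r-\ln(P/c)\big)+\ln r=\ln\big((N-1)!\big)+o(1). \tag{18}
$$

Dividing by $r$ shows that $r\sim\ln P$. So $\ln r=\ln\ln P+o(1)$, and (18) becomes (9).

Next, $1-\tilde\Gamma(N,\mu)\sim\mu^N/N!$ as $\mu\to0$. By (17), $r\big(1-\tilde\Gamma(N,\mu)\big)\to1/N$, which is (10).

Finally, $\tilde r=\big(W_0(e\,N!\,P^N/c^N)-1\big)/N$ tends to infinity and satisfies $(N\tilde r+1)e^{N\tilde r}=N!\,P^N/c^N$. It therefore obeys (18) as well, and so has the same expansion as $r$. ∎

### E. Proof of Corollary 2

For $\tau>\lambda$, the middle term of (8) equals $\tau$ at $R_s=R_s^{\max}(\mathbf h)$. Hence

$$
\log_2\frac\tau c\ \le\ R_s^{\max}(\mathbf h)\ \le\ \log_2\left(1+\frac\tau c\right)\ \le\ \log_2\frac\tau c+\frac{c}{\tau\ln2}.
$$

These bounds also hold for $0<\tau\le\lambda$, where $R_s^{\max}=0$ and $\tau<c$. Take expectations with $\tau=P\|\mathbf h\|^2$. The gamma density gives $\mathbb E\ln\|\mathbf h\|^2=\psi(N)$ and $\mathbb E\|\mathbf h\|^{-2}=1/(N-1)$, and (13) follows. ∎
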